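\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Sym}{\mathfrak{S}}

\begin{document}
\title[Shellability of the Bruhat order]{Shellability of the Bruhat order for two flags and a line and for $GL(p)\times GL(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B_n$ be the flag variety of $GL(n)$. We prove Magyar's conjecture that the closure order on the $GL(n)$-orbits in $\B_n\times\B_n\times\PP^{n-1}$ has a lexicographic shelling. The same labelling shells every interval in the closure order on the orbits of a Borel subgroup of $GL(n-1)$ in $\B_n$. The proof rests on a criterion which builds a shelling from shellings of the fibres of an order-preserving map. With this criterion we also prove that every interval in the closure order on the $GL(p)\times GL(q)$-orbits in $\B_{p+q}$ is lexicographically shellable. In all of these posets, the open intervals are therefore homotopy equivalent to wedges of spheres and are Cohen--Macaulay over every field.
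\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=GL(n)$ be the complex general linear group, with upper triangular Borel subgroup $B=B_n$ and flag variety $\B_n$. The $G$-orbits on $\B_n\times\B_n$, ordered by inclusion of closures, form the Bruhat order on the symmetric group $\Sym_n$. Edelman \cite{Ed} proved that this poset is lexicographically shellable, and so determined the topology of its intervals. There are still finitely many orbits when a line is added to the two flags \cite{MWZ}. Magyar \cite{Ma} described the closure order on $G\backslash(\B_n\times\B_n\times\PP^{n-1})$ and sorted its covering relations into five kinds of moves. In Section 1.2 of that paper, dated 2002, he conjectured that some refinement of the labelling by moves is a lexicographic shelling similar to Edelman's. Recently, Colarusso and Evens \cite{CE} embedded Magyar's poset into a product of two Bruhat orders. This makes it easy to compare two orbits, but it does not settle the conjecture, since shellability does not pass to subposets. This paper proves the conjecture, together with a corresponding statement for the symmetric subgroups $GL(p)\times GL(q)$.

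To state the results, let $S_i$ be the stabilizer in $B$ of the line through the $i$th standard basis vector. The group $S_n$ has the same orbits on $\B_n$ as $B_{n-1}$. We read chains from the top down; the definitions are in Section \ref{ss:lex}.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:introA}
The poset $G\backslash(\B_n\times\B_n\times\PP^{n-1})$ has an EL-labelling which refines the labelling by Magyar's moves. The posets $S_i\backslash\B_n$, and in particular $B_{n-1}\backslash\B_n$, also have EL-labellings.
\end{thm}

\begin{thm}[see Theorem \ref{thm:clans}]\label{thm:introB}
Let $K=GL(p)\times GL(q)\subset GL(p+q)$. Every interval of $K\backslash\B_{p+q}$ is dual CL-shellable.
\end{thm}

The standard consequences of lexicographic shellability \cite{Bj,BW2} now give the following result, in which $\mu$ is the M\"obius function.

\begin{cor}\label{c:intro}
Let $x<y$ be orbits in one of these posets, and suppose that $d=\dim y-\dim x\geq2$. The order complex of the open interval $(x,y)$ is shellable. It is homotopy equivalent to a wedge of $(-1)^d\mu(x,y)$ spheres of dimension $d-2$, and its Stanley--Reisner ring is Cohen--Macaulay over every field.
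\end{cor}

Edelman's theorem was extended to the classical Weyl groups by Proctor \cite{Pr} and to all Coxeter groups by Bj\"orner and Wachs \cite{BW1}. For the symmetric subgroups $O(n)$ and $Sp(n)$ of $GL(n)$, shellability is due to Incitti \cite{In} and to Can, Cherniavsky and Twelbeck \cite{CCT} respectively. For $GL(p)\times GL(q)$, the order was described by Wyser \cite{Wy}, and Bingham and Diaz Morera \cite{BD} shelled the subposets known as sects. We know of no earlier shelling of arbitrary intervals, and Theorem \ref{thm:introB} completes the picture for the symmetric subgroups of $GL(n)$. The posets considered here differ from the Bruhat order of a Coxeter group in that an interval of length two may have three middle elements. Moreover, the permutations underlying the two ends of one of Magyar's covering relations may differ by an arbitrarily long cycle.

The proofs avoid any classification of covering relations. We map the poset to a chain, or to a chain with two minimal elements, by recording what happens in the first position. We then show that each fibre of this map contains at most one maximal element below a given orbit. Three properties of these elements allow shellings of the fibres to be assembled into a shelling of the whole poset. Starting with the first position is Edelman's idea, and the maximal elements are modelled on Deodhar's lemma on parabolic cosets \cite{De}. Our encoding of an orbit by two chains of sets is a form of the Shareshian pairs used in \cite{CE}. One fibre is not a smaller copy of the original poset, and we treat it by exchanging rows with columns and the two chains with each other.

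Two limitations should be noted. In Theorem \ref{thm:introB} we obtain a chain labelling and not an edge labelling (see Example \ref{ex:clan}). We also prove nothing about spherical subgroups outside type $A$.

Section \ref{s:prelim} fixes notation and recalls Magyar's description of the closure order. Section \ref{s:sweeps} contains the shellability criterion. Theorems \ref{thm:introA} and \ref{thm:introB} are proved in Sections \ref{s:line} and \ref{s:clans}, and two examples close the paper.

\section{Preliminaries and Conventions}\label{s:prelim}

\subsection{Conventions}
All varieties are complex. We write $[n]=\{1,\dots,n\}$, and $S_{\geq d}=\{s\in S: s\geq d\}$ for a set $S$ of integers. For finite sets of the same size, $S\leq T$ means that $|S_{\geq d}|\leq|T_{\geq d}|$ for all $d$.

A set of orbits is ordered by inclusion of closures. A \emph{coatom of $y$} is an element covered by $y$. A poset is \emph{graded} if all maximal chains in any one interval have the same length. Orbits of a connected solvable group are affine, so the boundary of such an orbit has pure codimension one in its closure. Hence, when there are finitely many orbits, $y$ covers $x$ exactly when $x<y$ and $\dim y=\dim x+1$, and the poset is graded. The same holds for $K$-orbits on $G/B$, since they correspond to $B$-orbits on $G/K$.

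\subsection{Lexicographic shellability}\label{ss:lex}
Let $P$ be a finite graded poset. An edge labelling $\lambda$ assigns an element $\lambda(y,z)$ of a totally ordered set to each covering relation $y\gtrdot z$. A saturated chain is \emph{rising} if its labels weakly increase from the top down. We call $\lambda$ an \emph{EL-labelling} if the following conditions hold for all $x<y$.
\begin{enumerate}
\item[(E1)] The interval $[x,y]$ has exactly one rising maximal chain.
\item[(E2)] The first label of this chain is smaller than $\lambda(y,z)$ for every other coatom $z$ of $[x,y]$.
\end{enumerate}
The rising chain is then lexicographically first. In the terminology of \cite{BW2}, $\lambda$ is an EL-labelling of the dual poset, which has the same order complex as $P$. An EL-labelling restricts to one on any convex subposet.

We call $\lambda$ \emph{strict} if two different covering relations have different labels whenever they are consecutive or have the same upper element. If $\lambda$ is a strict EL-labelling and $\lambda'$ is any edge labelling, then the pairs $(\lambda,\lambda')$, ordered lexicographically, form an EL-labelling which refines $\lambda'$.

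A \emph{coherent system of orderings} assigns to each $y\in P$ a nonempty set $\Omega(y)$ of linear orderings of its coatoms, subject to two conditions. For an ordering $z_1,\dots,z_t$ in $\Omega(y)$, let $I_j$ be the set of coatoms of $z_j$ which lie below some $z_i$ with $i<j$. We require, for every such ordering and every $j$:
\begin{enumerate}
\item[(C1)] if $x\leq z_j$ and $x\leq z_i$ for some $i<j$, then $x$ lies below an element of $I_j$;
\item[(C2)] some ordering in $\Omega(z_j)$ lists the elements of $I_j$ first.
\end{enumerate}
Restricting these orderings to the elements above $x$ gives a recursive coatom ordering of $[x,y]$. A bounded graded poset has a recursive coatom ordering if and only if it is dual CL-shellable \cite[Theorem 3.2]{BW2}.

\subsection{$B$-orbits on $\B_n\times\C^n$}
Fixing the first flag identifies $G\backslash(\B_n\times\B_n\times\PP^{n-1})$ with $B\backslash(\B_n\times\PP^{n-1})$. As $B$ contains the scalars, this is the set of $B$-orbits on $\B_n\times(\C^n\setminus0)$. It is convenient to allow the zero vector too.

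Let $\mathcal E$ be the flag defined by the standard basis $e_1,\dots,e_n$. For $w\in\Sym_n$ and a subset $\Delta\subset[n]$ on which $w^{-1}$ is decreasing, put
\[
\calO_{(w,\Delta)}=B\cdot\Big(w\mathcal E,\ \sum_{\ell\in\Delta}e_\ell\Big)\subset\B_n\times\C^n .
\]
For $0\leq a,b\leq n$, let $r_{a,b}(w)=|[a]\cap w([b])|$. Let $\delta_{a,b}(w,\Delta)$ be $1$ if every $\ell\in\Delta$ satisfies $\ell\leq a$ or $w^{-1}(\ell)\leq b$, and $0$ otherwise.

\begin{thm}[\cite{MWZ,Ma}; see also Section 6.1 of \cite{CE}]\label{thm:magyar}
Every $B$-orbit on $\B_n\times\C^n$ is $\calO_{(w,\Delta)}$ for a unique pair $(w,\Delta)$. We have $\calO_{(w,\Delta)}\leq\calO_{(w',\Delta')}$ if and only if, for all $a$ and $b$,
\[
r_{a,b}(w)\geq r_{a,b}(w')\quad\text{and}\quad r_{a,b}(w)+\delta_{a,b}(w,\Delta)\geq r_{a,b}(w')+\delta_{a,b}(w',\Delta').
\]
\end{thm}

The references treat nonempty $\Delta$ and $\Delta'$, and the other cases are immediate. If $\Delta$ is empty, the criterion says that $w\leq w'$. This is correct because the closure of $\calO_{(w',\Delta')}$ is stable under scaling the vector, and so meets $\B_n\times0$ in the Schubert variety of $w'$. If only $\Delta'$ is empty, the criterion fails for $a=b=0$, as it should.

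\section{Sweeps and Lexicographic Shellings}\label{s:sweeps}

Let $P$ be a finite graded poset. Let $\Lambda$ be a finite poset in which the elements above any given element form a chain, and let $f:P\to\Lambda$ be order-preserving. The fibres of $f$ are convex, and we call them \emph{levels}. A value $c<f(y)$ is \emph{critical} for $y$ if $y$ has a coatom in the level $c$.

\begin{dfn}\label{d:sweep}
The map $f$ is a \emph{sweep} if the following conditions hold for every $y\in P$.
\begin{enumerate}
\item[(S1)] If $c$ is critical for $y$, then $y$ has only one coatom in the level $c$. We denote it by $y_c$.
\item[(S2)] If $x\leq y$ and $f(x)<f(y)$, then $y$ has a critical value $c\geq f(x)$, and $x\leq y_c$ for the least such $c$.
\item[(S3)] If $b<c$ are both critical for $y$, then $b$ is critical for $y_c$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{p:EL}
Let $f$ be a sweep whose values are positive integers. If every level has a strict EL-labelling, then so does $P$.
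\end{prop}

\begin{proof}
For a critical value $c$ of $y$, let $c^-$ be the preceding critical value of $y$, or $0$ if there is none. Define
\begin{equation}\label{eq:label}
\lambda(y,y_c)=(c^-,-c),
\end{equation}
and order these pairs lexicographically. Covering relations inside a level keep their labels, and we declare those labels to be larger than all the pairs \eqref{eq:label}. This labelling is strict.

An interval $[x,y]$ with $f(x)=f(y)$ lies in one level, so it satisfies (E1) and (E2). Suppose that $b=f(x)<f(y)$, and let $c$ be the least critical value of $y$ with $c\geq b$. Then $c^-<b$, and $x\leq y_c$ by (S2). We show by induction on the length of $[x,y]$ that it has exactly one rising maximal chain, and that this chain begins with $y\gtrdot y_c$.

Append to $y\gtrdot y_c$ the rising chain of $[x,y_c]$. If $b=c$, the appended part lies in one level, so the result is rising. If $b<c$, the appended part begins with $y_c\gtrdot(y_c)_d$ for some $d$ with $b\leq d<c$. By (S3), $c^-$ is zero or is critical for $y_c$. Since $c^-<d$, the critical value of $y_c$ preceding $d$ is at least $c^-$. As $-d>-c$, the result is again rising.

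Now consider any rising maximal chain of $[x,y]$. It must change level at some point, so its first step cannot lie inside a level. Suppose that it begins with $y\gtrdot y_e$, where $e>c$. Then $e^-\geq c\geq b$. By induction, the next element is $(y_e)_d$, where $d$ is the least critical value of $y_e$ with $d\geq b$. By (S3), $e^-$ is critical for $y_e$, so $d\leq e^-$. The first entry of the second label is thus smaller than $e^-$, which is a contradiction. Hence the chain begins with $y\gtrdot y_c$, and it is unique by induction.

Finally, every other coatom of $[x,y]$ either lies in the level of $y$, or is $y_e$ with $e^-\geq c>c^-$. This proves (E2).
\end{proof}

\begin{prop}\label{p:CL}
Let $f:P\to\Lambda$ be a sweep. If every level has a coherent system of orderings, then so does $P$.
\end{prop}

\begin{proof}
Let $\Omega(y)$ consist of the following orderings. First list the coatoms $y_c$, in any order in which $y_b$ precedes $y_c$ whenever $b<c$. Then list the coatoms in the level of $y$, in any ordering from the system of that level. Fix such an ordering $z_1,\dots,z_t$ and an index $j$.

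Suppose that $z_j=y_c$, and let $x$ lie below $y_c$ and below an earlier coatom $y_b$. Both $b$ and $c$ lie above $f(x)$, so they are comparable, and hence $b<c$. By (S3), $b$ is critical for $y_c$. By (S2) for $y_c$, we get $x\leq(y_c)_d$ for some $d\leq b$. By (S2) for $y$, every coatom $(y_c)_d$ with $d\leq b$ lies below some $y_e$ with $e\leq b$, and so belongs to $I_j$. This proves (C1). It also shows that
\[
I_j=\{(y_c)_d:\ d\leq b<c\text{ for some critical value $b$ of $y$}\}.
\]
The values $d$ occurring here form a lower set among the critical values of $y_c$. So $I_j$ can be listed first, which is (C2).

Suppose instead that $f(z_j)=f(y)$. By (S2), every coatom of $z_j$ in a lower level belongs to $I_j$. The remaining elements of $I_j$ form the corresponding set for the level of $y$. Thus (C2) follows from (C2) for that level. Condition (C1) follows from (S2) for $z_j$ when $f(x)<f(y)$, and from (C1) for the level when $f(x)=f(y)$.
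\end{proof}

\section{Shelling the Orbits on Two Flags and a Line}\label{s:line}

\subsection{Orbits as pairs of chains}
Let $\R_n$ be the set of pairs $y=(u,M)$, where $u\in\Sym_n$ and $M$ is a possibly empty subset of $[n]$ on which $u$ is decreasing. We picture $u$ as the set of dots $(i,u(i))$ in a matrix, and say that the dots in the rows $i\in M$ are \emph{marked}. For $0\leq k\leq n$, let $m_k$ be the smallest column of a marked dot in the first $k$ rows, or $n+1$ if there is no such dot. Put
\begin{equation}\label{eq:chains}
U_k=u([k]),\qquad U_k^*=(U_k\cup\{n+1\})\setminus\{m_k\}.
\end{equation}
We order $\R_n$ by declaring that $x\leq y$ if $U_k(x)\leq U_k(y)$ and $U_k^*(x)\leq U_k^*(y)$ for all $k$.

The inclusion $U^*_{k-1}\subset U^*_k$ is equivalent to $m_k\in\{m_{k-1},u(k)\}$. Therefore an element of $\R_n$ is the same thing as a pair of increasing chains of sets $U_k\subset[n]$ and $U_k^*\subset U_k\cup\{n+1\}$, with $|U_k|=|U_k^*|=k$, for which the elements $m_k$ defined by \eqref{eq:chains} weakly decrease.

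\begin{lem}\label{l:model}
Let $w_0$ be the longest permutation. Setting $u=w_0ww_0$ and $M=\{n+1-w^{-1}(\ell):\ell\in\Delta\}$ defines an isomorphism of posets $B\backslash(\B_n\times\C^n)\cong\R_n$.
\end{lem}

\begin{proof}
The map is clearly bijective. For $0\leq k\leq n$ and $1\leq d\leq n+1$, put $a=n+1-d$ and $b=n-k$. Then $m_k\geq d$ exactly when $\delta_{a,b}(w,\Delta)=1$. Hence
\[
|(U_k)_{\geq d}|=a-r_{a,b}(w),\qquad |(U^*_k)_{\geq d}|=a+1-r_{a,b}(w)-\delta_{a,b}(w,\Delta),
\]
and the lemma follows from Theorem \ref{thm:magyar}.
\end{proof}

In particular, $\R_n$ is graded. The map $y\mapsto m_n$ reverses order. Magyar's poset is the upper set $\{m_n\leq n\}$. The convex subposet $\{m_n=n+1-i\}$ consists of the $B$-orbits on $\B_n\times B\cdot[e_i]$, and so is isomorphic to $S_i\backslash\B_n$. We write
\[
\A_n=\{y\in\R_n: m_n=1\}\cong B_{n-1}\backslash\B_n
\]
for the upper set of elements whose first column is marked.

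\subsection{Sweeping by the first row}
Define an order-preserving map $f:\R_n\to[n+1]$ by $U_1^*=\{f(y)\}$. Thus $f(y)=n+1$ if the first row is marked, and $f(y)=u(1)$ otherwise.

\begin{prop}\label{p:sweep}
The map $f$ is a sweep of $\R_n$, and its restriction to $\A_n$ is a sweep of $\A_n$.
\end{prop}

We prepare for the proof with two lemmas.

\begin{lem}\label{l:divisor}
If $x\leq y$ and $f(x)<f(y)$, then $x\leq z$ for some coatom $z$ of $y$ with $f(z)<f(y)$.
\end{lem}

\begin{proof}
For $(F,v)\in\B_n\times\C^n$, let $\xi$ be an equation of the hyperplane $F_{n-1}$. Put $g_{n+1}=\xi(v)$ and $g_c=\xi(e_{n+1-c})$ for $c\in[n]$. These are sections of a line bundle. The largest $c$ with $g_c\neq0$ is constant on $B$-orbits, and evaluating it at the base point of $\calO_{(w,\Delta)}$ shows that it equals $f$. So the orbits $x\leq y$ with $f(x)<f(y)$ make up the zero locus of $g_{f(y)}$ on the closure of $y$. Every irreducible component of this locus has codimension one and is $B$-stable. It is therefore the closure of a coatom of $y$.
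\end{proof}

For a set $S$ with $S_{\geq c}\neq\emptyset$, let $\phi_cS$ be obtained from $S$ by replacing $\min S_{\geq c}$ by $c$. For $y\in\R_n$, put $h(y)=\min(u(1),f(y)-1)$.

\begin{lem}\label{l:lift}
If $x\leq y$ and $f(x)<f(y)$, then $f(x)\leq h(y)$. For $1\leq c\leq h(y)$, the sets $\phi_cU_k$ and $\phi_cU_k^*$, $k\geq1$, are the two chains of an element $y_c\in\R_n$. This is the greatest element of $\{x\leq y: f(x)=c\}$.
\end{lem}

\begin{proof}
If $f(x)=c<f(y)$, then $c\leq n$. So the first row of $x$ is unmarked, and $c$ belongs to $U_k(x)$ and $U_k^*(x)$ for all $k\geq1$. The first assertion follows by comparing $U_1(x)$ with $U_1(y)$.

Let $c\leq h(y)$. For $k\geq1$, both $U_k$ and $U_k^*$ contain an element $\geq c$, so $\phi_c$ can be applied to them. The operator $\phi_c$ preserves inclusions: if $S\subset S'$ and $\min S'_{\geq c}$ lies in $S$, then it equals $\min S_{\geq c}$. We thus obtain two increasing chains, both starting with $\{c\}$.

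Put $\nu_k=\min(U_k^*)_{\geq c}$ and $T=U_k\cup\{n+1\}=U_k^*\sqcup\{m_k\}$. Note that $\phi_cT=\phi_cU_k\cup\{n+1\}$. If $c\leq m_k<\nu_k$, then $\phi_cT=\phi_cU_k^*\sqcup\{\nu_k\}$. Otherwise $\phi_cT=\phi_cU_k^*\sqcup\{m_k\}$. So the new chains satisfy \eqref{eq:chains} with $m_k$ replaced by
\begin{equation}\label{eq:newm}
m_k'=\begin{cases}m_k&\text{if }m_k<c,\\ \max(m_k,\nu_k)&\text{if }m_k\geq c.\end{cases}
\end{equation}
Both $m_k$ and $\nu_k$ weakly decrease with $k$, and hence so does $m_k'$. Therefore $y_c\in\R_n$. Clearly $y_c\leq y$ and $f(y_c)=c$.

It remains to show that $S'\leq S$ and $c\in S'$ imply $S'\leq\phi_cS$. For $c<d\leq\min S_{\geq c}$ we have
\[
|S'_{\geq d}|\leq|S'_{\geq c}|-1\leq|S_{\geq c}|-1=|(\phi_cS)_{\geq d}|.
\]
For all other $d$ we have $|(\phi_cS)_{\geq d}|=|S_{\geq d}|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sweep}]
By Lemma \ref{l:lift}, a coatom of $y$ in a level $c<f(y)$ must be $y_c$. This is (S1). By Lemma \ref{l:divisor}, the critical values of $y$ are those $c\leq h(y)$ for which $y_c$ is maximal among $y_1,\dots,y_{h(y)}$.

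We now compare these elements. Let $b<c\leq h(y)$. By Lemma \ref{l:lift}, $y_b\leq y_c$ if and only if $(y_c)_b=y_b$. If a set $S$ contains $c$, or contains no $d$ with $b\leq d<c$, then $\phi_b\phi_cS=\phi_bS$. In the remaining case, $c$ belongs to $\phi_b\phi_cS$ but not to $\phi_bS$. Write $c\prec d$ if each of the sets $U_k$, $U_k^*$ which contains $d$ also contains $c$, and put
\begin{equation}\label{eq:J}
J_c=\{b\in[c]:\ c\prec d\text{ whenever }b\leq d<c\}.
\end{equation}
We have shown that $y_b\leq y_c$ if and only if $b\in J_c$.

Each $J_c$ is an interval of integers with right endpoint $c$. Since $\prec$ is transitive, $b\in J_c$ implies $J_b\subset J_c$. So the maximal intervals among $J_1,\dots,J_{h(y)}$ partition $[h(y)]$, and their right endpoints are the critical values of $y$. If $x\leq y$ and $f(x)=b<f(y)$, then $b$ lies in a maximal interval $J_c$. This $c$ is the least critical value $\geq b$, and $x\leq y_b\leq y_c$. This proves (S2).

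The operator $\phi_c$ does not affect elements smaller than $c$. Hence $J_b$ is the same for $y$ and for $y_c$ when $b<c$. Also $h(y_c)=c-1$. If $J_b$ is maximal among $J_1,\dots,J_{h(y)}$, then it is maximal among $J_1,\dots,J_{c-1}$. This proves (S3).

Finally, let $y\in\A_n$. By \eqref{eq:newm}, $y_c\in\A_n$ for $c\geq2$, while the level $1$ does not meet $\A_n$. Since $\A_n$ is an upper set, the critical values of $y$ in $\A_n$ are its critical values $\geq2$ in $\R_n$. The three conditions are inherited.
\end{proof}

\subsection{The levels}
Let $\R_0$ be a single point.

\begin{lem}\label{l:levels}
For $n\geq1$ there are isomorphisms of posets
\begin{enumerate}
\item $f^{-1}(c)\cong\R_{n-1}$ for $c\leq n$;
\item $f^{-1}(n+1)\cong\A_n$;
\item $\A_n\cap f^{-1}(n+1)\cong\R_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), delete the unmarked dot $(1,c)$ together with its row and column. This removes $c$ from all the sets $U_k$ and $U_k^*$ with $k\geq1$, which does not affect their comparison.

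For (2), let $u^*\in\Sym_{n+1}$ be the permutation with $u^*([k])=U_k^*$ for $k\leq n$. Suppose that the marked dots of $y$ are $(i_1,c_1),\dots,(i_t,c_t)$, with $t\geq1$ and $i_1<\dots<i_t$, and put $i_{t+1}=n+1$. Then the dots of $u^*$ are the unmarked dots of $u$ together with
\begin{equation}\label{eq:star}
(i_1,n+1),\ (i_2,c_1),\ \dots,\ (i_{t+1},c_t).
\end{equation}
Now let $f(y)=n+1$, so that $i_1=1$, and define $\rho(i,c)=(n+1-c,\,n+2-i)$. Applying $\rho$ to the dots of $u^*$ other than $(1,n+1)$ gives a permutation $u'\in\Sym_n$. Mark the dots $\rho(i_{a+1},c_a)$ for $a=1,\dots,t$. Their rows increase, their columns decrease, and the last of them is $(n+1-c_t,1)$. We thus obtain an element $\iota(y)\in\A_n$. The construction can be reversed, so $\iota:f^{-1}(n+1)\to\A_n$ is a bijection.

Applying \eqref{eq:star} to $\iota(y)$ shows that the dots of $(u')^*$ in the first $n$ rows are the images under $\rho$ of the dots of $u$. The order on $\R_n$ compares the numbers of dots of $u$, and of $u^*$, in the rectangles $\{(i,c): i\leq k,\ c\geq d\}$. The map $\rho$ sends such rectangles to such rectangles. The dot $(1,n+1)$ is common to all elements of the level, and the counts for rectangles containing all rows or all columns do not depend on $y$. Hence $\iota$ is an isomorphism of posets.

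For (3), note that $y\in\A_n$ exactly when $c_t=1$, that is, when $(n,1)$ is a marked dot of $\iota(y)$. On the elements of $\R_n$ with this marked dot, the sets $U_n$ and $U_n^*$ are constant. Deleting the dot, its row and its column identifies these elements, as a poset, with $\R_{n-1}$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n$, the poset $B\backslash(\B_n\times\C^n)$ has a strict EL-labelling. Consequently, Theorem \ref{thm:introA} holds.
\end{thm}

\begin{proof}
We show by induction that $\R_n$ has a strict EL-labelling, the case $n=0$ being trivial. Assume the result for $\R_{n-1}$. By parts (1) and (3) of Lemma \ref{l:levels}, each level of $\A_n$ is isomorphic to an upper set of $\R_{n-1}$. Propositions \ref{p:sweep} and \ref{p:EL} then give a strict EL-labelling of $\A_n$. By parts (1) and (2) of the lemma, each level of $\R_n$ is isomorphic to $\R_{n-1}$ or to $\A_n$. The same two propositions give a strict EL-labelling of $\R_n$.

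This labelling restricts to the convex subposets $G\backslash(\B_n\times\B_n\times\PP^{n-1})$ and $S_i\backslash\B_n$. Since it is strict, we may append to each label the type of the corresponding move, as explained in Section \ref{ss:lex}.
\end{proof}

\section{Shelling the Orbits of $GL(p)\times GL(q)$}\label{s:clans}

\subsection{Clans and the monoid action}
Let $n=p+q$ and $\C^n=V^+\oplus V^-$, where $\dim V^+=p$ and $\dim V^-=q$. Let $\theta$ act as $\pm1$ on $V^\pm$, and put $K=GL(V^+)\times GL(V^-)$. We recall the following facts from \cite{MO,Ya,RS}; see also \cite{Wy}.

The $K$-orbits on $\B_n$ are indexed by \emph{clans}. A clan is an involution $\sigma$ of $[n]$ with a sign attached to each fixed point, such that the number of plus signs minus the number of minus signs is $p-q$. The orbit consists of the flags having an adapted basis $v_1,\dots,v_n$ in which $\theta$ exchanges $v_i$ and $v_{\sigma(i)}$ if $\sigma(i)\neq i$, and multiplies $v_i$ by the sign at $i$ otherwise. Position $i$ is \emph{matched} if $\sigma(i)\neq i$, and is an \emph{opener} if $\sigma(i)>i$.

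For $1\leq i<n$ and a clan $\gamma$, the flags which differ at most in the $i$th subspace from a flag in the closure of $\gamma$ form the closure of a clan $s_i*\gamma$. The operators $s_i$ preserve the order, and $s_i$ commutes with $s_j$ if $|i-j|\geq2$. We say that $s_i$ \emph{raises} $\gamma$ if $s_i*\gamma\neq\gamma$, in which case the dimension increases by one. This happens in exactly two situations.
\begin{enumerate}
\item[(R1)] Positions $i$ and $i+1$ carry opposite signs. Then $s_i$ matches them with each other.
\item[(R2)] Positions $i$ and $i+1$ are not both fixed, and $\sigma(i)<\sigma(i+1)$. Then $s_i$ interchanges the two positions.
\end{enumerate}

For $a\leq e$, we say that $a$ \emph{passes to} $e$ in $\gamma$ if $s_a,s_{a+1},\dots,s_{e-1}$, applied to $\gamma$ in this order, each raise the clan to which they are applied.

\begin{lem}\label{l:pass}
Let $a<e$.
\begin{enumerate}
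\item If $a$ is matched, then $a$ passes to $e$ if and only if $\sigma(i)>\sigma(a)$ for all $a<i\leq e$.
\item Suppose that $a$ is fixed, and let $a^+$ be the first position after $a$ which is not an opener. Then $a$ passes to $e$ if and only if either $e<a^+$, or else $a^+$ carries the sign opposite to that of $a$ and $\sigma(i)>a^+$ for all $a^+<i\leq e$.
\item If $a<b<e$, and $a$ passes to $b$, and $b$ passes to $e$, then $a$ passes to $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $a$ passes to $i-1$. By (R2), the entry at $a$ has been moved to position $i-1$, and the relative order of all other positions is unchanged. If $\sigma(i)\neq a$, it follows that $s_{i-1}$ raises exactly when $\sigma(a)<\sigma(i)$. If $\sigma(i)=a$, then $s_{i-1}$ does not raise, and the inequality also fails.

(2) By (R2), the sign at $a$ moves past openers until it reaches position $a^+-1$. The next operator raises only if $a^+$ carries the opposite sign, and then it matches $a^+-1$ with $a^+$. Now apply (1) at position $a^+$ of the new clan, in which the positions after $a^+$ have not been moved.

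(3) By (1) and (2), the fact that $b$ passes to $e$ implies
\begin{equation}\label{eq:pass}
\sigma(i)>\sigma(b)\quad\text{for all }b<i\leq e.
\end{equation}
If $a$ is matched, then $\sigma(b)>\sigma(a)$, and (1) applies. If $a$ is fixed and $b\geq a^+$, then $\sigma(b)\geq a^+$, and (2) applies. Suppose that $a$ is fixed and $b<a^+$. Then $b$ is an opener and its partner is not, so $\sigma(b)\geq a^+\geq\sigma(a^+)$. By \eqref{eq:pass} we get $e<a^+$, and (2) applies again.
\end{proof}

\subsection{Sweeping by the first position}
Let $\Lambda$ be the chain $2<\dots<n$ with two incomparable elements $+$ and $-$ placed below it. Let $f(\gamma)$ be the sign at position $1$ if that position is fixed, and let $f(\gamma)=\sigma(1)$ otherwise. For a flag $F$, we have $f=\pm$ if and only if $F_1\subset V^\pm$. For $c\geq2$, we have $f\leq c$ if and only if $\theta F_1\subset F_c$. These conditions are closed, so $f$ is order-preserving.

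Fix a sign $\epsilon$, and write $1$ for the element $\epsilon$ of $\Lambda$. For a clan $z$ beginning with the signs $\epsilon,-\epsilon$ and for $c\geq2$, put
\[
\langle c;z\rangle=s_{c-1}*\cdots*s_2*s_1*z.
\]
Each of these operators raises. The result matches $1$ with $c$, and its other entries are those of $z$ in positions $3,\dots,n$. For any clan $z$ beginning with $\epsilon$, put $\langle1;z\rangle=z$. In both cases $\dim\langle c;z\rangle=\dim z+c-1$.

A clan $\gamma$ with $f(\gamma)=j\geq2$ is $\langle j;z\rangle$ for a unique $z$. For $1\leq c<j$, define
\begin{equation}\label{eq:zc}
z_c=s_{j-1}*\cdots*s_{c+1}*z,\qquad \gamma_c=\langle c;z_c\rangle,
\end{equation}
where $z_{j-1}=z$.

\begin{lem}\label{l:clanlift}
The clan $\gamma_c$ is the greatest element of $\{x\leq\gamma: f(x)=c\}$.
\end{lem}

\begin{proof}
We use induction on $j$. For $j=2$, a flag $F$ in the closure of $s_1*z$ differs only in its first subspace from a flag $F'$ in the closure of $z$. Here $F'_1=F'_2\cap V^\epsilon$. So $F_1\subset V^\epsilon$ forces $F=F'$, as required.

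Assume the lemma for $\gamma=\langle j;z\rangle$. A flag $F$ in the closure of $\langle j+1;z\rangle=s_j*\gamma$ differs only in its $j$th subspace from a flag $F'$ in the closure of $\gamma$. For $c<j$, we have $f(F)=c$ if and only if $f(F')=c$. Hence the greatest element below $s_j*\gamma$ in the level $c$ is $s_j*\gamma_c$. This equals $\langle c;s_j*z_c\rangle$, because $s_j$ commutes with $s_1,\dots,s_{c-1}$. If $f(F)=j$, then also $f(F')=j$, so that $F_j=F_{j-1}+\theta F_1=F'_j$ and $F=F'$. Hence the greatest element in the level $j$ is $\gamma$ itself.
\end{proof}

\begin{prop}\label{p:clansweep}
The map $f:K\backslash\B_n\to\Lambda$ is a sweep.
\end{prop}

\begin{proof}
Lemma \ref{l:clanlift} gives (S1). Each instance of (S2) or (S3) involves at most one of the two minimal elements of $\Lambda$, and we take $\epsilon$ to be that one. Let $\gamma=\langle j;z\rangle$. By \eqref{eq:zc}, $\dim\gamma-\dim\gamma_c$ is one more than the number of operators in the definition of $z_c$ which fail to raise. Thus
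\begin{equation}\label{eq:crit}
c\text{ is critical for }\gamma\iff c+1\text{ passes to }j\text{ in }z.
\end{equation}
In particular, $j-1$ is critical. For $c<d<j$, applying \eqref{eq:zc} twice and commuting the operators gives
\begin{equation}\label{eq:twice}
(\gamma_d)_c=\langle c;\ s_{j-1}*\cdots*s_{d+1}*s_{d-1}*\cdots*s_{c+1}*z\rangle .
\end{equation}

Suppose that $c$ is not critical. Let $s_d$, with $c<d<j$, be the first operator in the definition of $z_c$ which fails to raise. Then $c+1$ passes to $d$ but not to $d+1$. By \eqref{eq:twice}, $\gamma_c=(\gamma_d)_c\leq\gamma_d$. No $b$ with $c<b<d$ is critical. Indeed, otherwise $c+1$ would pass to $b+1$ and $b+1$ would pass to $d+1$, contradicting Lemma \ref{l:pass}(3). Repeating the argument with $d$ in place of $c$, we find that $\gamma_c\leq\gamma_e$, where $e$ is the least critical value $\geq c$. Together with Lemma \ref{l:clanlift}, this proves (S2).

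For (S3), let $c<d$ both be critical, and put $a=c+1$. By \eqref{eq:crit}, $a$ passes to $j$ in $z$, and we must show that $a$ passes to $d$ in $z_d$. The operators which produce $z_d$ from $z$ act only on the set of positions $I=\{d+1,\dots,j\}$. For $i\leq d$, they therefore preserve the sign at $i$ and the property of being an opener. The value $\sigma(i)$ is unchanged unless it lies in $I$, and in that case it stays in $I$.

If $a$ is matched, then Lemma \ref{l:pass}(1) shows that $\sigma(a)<a$ or $\sigma(a)>j$. So $\sigma(a)$ is unchanged and lies outside $I$, and the inequalities $\sigma(i)>\sigma(a)$ for $a<i\leq d$ persist. Suppose that $a$ is fixed. If $a^+>d$, then all positions $a<i\leq d$ remain openers. If $a^+\leq d$, then $a^+$ and its sign are unchanged, and the inequalities $\sigma(i)>a^+$ for $a^+<i\leq d$ persist. In every case, Lemma \ref{l:pass} shows that $a$ passes to $d$ in $z_d$.
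\end{proof}

\begin{thm}\label{thm:clans}
The poset $K\backslash\B_n$ has a coherent system of orderings. Hence each of its intervals is dual CL-shellable.
\end{thm}

\begin{proof}
We use induction on $n$, the cases $n\leq1$ being trivial. Consider a nonempty level of $f$. The group $K$ is transitive on the lines $F_1$ which occur in this level, so we may fix $F_1$ and replace $K$ by its stabilizer. Passing to the quotient of $\C^n$ by the $\theta$-stable subspace $F_1+\theta F_1$ maps the flags of the level smoothly and equivariantly onto the flag variety of the quotient. On orbits, this map is the bijection which deletes position $1$ and its partner, if it has one. Since the map is open, the bijection is an isomorphism of posets. So each level is the poset of clans for $(p-1,q)$, $(p,q-1)$ or $(p-1,q-1)$. The theorem follows from Propositions \ref{p:clansweep} and \ref{p:CL}.
\end{proof}

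\section{Examples}\label{s:examples}

\begin{exam}\label{ex:two}
Let $n=2$, and write $u$ in one-line notation. In the coordinates of Lemma \ref{l:model}, Magyar's poset has greatest element $y=(21,\{1,2\})$ and least element $x=(12,\{2\})$. Its three middle elements are
\[
z_1=(21,\{2\}),\qquad z_2=(21,\{1\}),\qquad z_3=(12,\{1\}).
\]
The map $f$ takes the value $3$ at $y$, $z_2$ and $z_3$, the value $2$ at $z_1$, and the value $1$ at $x$. By \eqref{eq:label}, the chain $y\gtrdot z_1\gtrdot x$ has labels $(0,-2),(0,-1)$, and so is rising. The other two chains begin inside a level and then leave it, so they are not rising. The open interval $(x,y)$ is a wedge of two spheres of dimension zero.
\end{exam}

\begin{exam}\label{ex:clan}
Let $p=q=2$, and write matched positions as equal digits. The clan $1{+}{-}1$ has critical values $+$, $2$ and $3$, with corresponding coatoms
\[
{+}1{-}1,\qquad 1122,\qquad 1{+}1{-}.
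\]
Among the coatoms of $1122$ are ${+}{-}11$ and ${-}{+}11$. Only the first of these lies below ${+}1{-}1$, so (C2) requires it to be listed before the second. If we reach $1122$ from $1{-}{+}1$ instead, the requirement is reversed. This dependence on the chain above is the reason that our construction gives a chain labelling in Theorem \ref{thm:introB}.
\end{exam}

\end{document}
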